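\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Assumption}[theorem]{Assumption}
\newtheorem{Example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sP}{\mathsf{P}}

\title[Optimal invertibility of shifted inhomogeneous matrices]
{Optimal invertibility of shifted inhomogeneous random matrices without density assumptions}
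\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ matrix with independent centered subgaussian entries and an arbitrary
variance profile. Write $\sigma^*$ for the largest standard deviation of an entry, and $\sigma^2$ for the largest
sum of variances along a row or a column. If $|z|\geq n^{\kappa}\sigma^*$ for a constant $\kappa>0$ and
$|z|=\Omega(\sigma)$, we show that
$$
s_{\min}(A-z\,\Id)\geq |z|\,\exp\bigg(-C\Big(1+\frac{n(\sigma^*)^2}{|z|^2}\Big)\log n\bigg)
$$
with probability $1-o(1)$. The entries may be discrete.
Tikhomirov proved such an estimate with $n^{o(1)}$ in place of $\log n$ for entries with bounded densities,
and asked whether the density assumption can be removed.
Our bound is optimal up to the constant $C$, already for Gaussian matrices,
and neither condition on $z$ can be dropped.
\end{abstract}

\maketitle

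\section{Introduction}

Let $A_n$ be an $n\times n$ random matrix, and let $\mu_n$ be the uniform probability measure on its eigenvalues.
Girko's Hermitization \cite{Girko} recovers the limit of $\mu_n$ from singular values, through the identity
$$
\int_\C\log|w-z|\,d\mu_n(w)=\frac1n\sum_{i=1}^n\log s_i(A_n-z\,\Id),\qquad z\in\C.
$$
Since the logarithm is unbounded at zero, the method needs a lower bound on the smallest singular value
$s_{\min}(A_n-z\,\Id)$. For i.i.d.\ entries polynomial bounds are available, and they lead to the circular
law; see \cite{TV08,TV10} and the survey \cite{BC}.

We consider matrices whose entries are independent but have different variances, many of which may vanish.
Invertibility of such matrices has been studied under expansion-type conditions on the variance profile
\cite{RZ,Cook}, for dense profiles \cite{Cook,LTV}, and for block-band matrices \cite{JJLO}.
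A bound for arbitrary sparse profiles was obtained by Tikhomirov \cite{Tik}. Put
$$
\sigma^*:=\max_{i,k}\sqrt{\Exp|A_{i,k}|^2},\qquad
\sigma:=\max_i\max\bigg(\sum_k\Exp|A_{i,k}|^2,\ \sum_k\Exp|A_{k,i}|^2\bigg)^{1/2}.
$$
By \cite[Theorem~3.4]{Tik}, if the normalized entries are subgaussian and have bounded densities, and if
$|z|\geq\max(n^{2\kappa}\sigma^*,\sigma/R)$ for constants $\kappa,R>0$, then with high probability
\begin{equation}\label{eq:tik}
s_{\min}(A-z\,\Id)\geq|z|\exp\big(-n^{3\kappa}\cdot n(\sigma^*)^2/|z|^2\big).
\end{equation}
An example in \cite{Tik} shows that the factor $n^{3\kappa}$ cannot be replaced with a small constant.
Whether \eqref{eq:tik} holds without the density assumption is posed there as an open problem
\cite[Remark~3.6]{Tik}.

Han \cite{Han1} used \eqref{eq:tik} to prove the circular law for doubly stochastic profiles of large polynomial
bandwidth. Discrete entries have since been treated for profiles with a band geometry \cite{Han2,Han3,Han4}.
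Han and Song \cite{HS} proved the circular law for all doubly stochastic profiles with vanishing variances by
estimating the determinant directly, under a continuity condition on the entries.
To our knowledge, \eqref{eq:tik} has remained the best bound for general profiles, and no counterpart of it was
available for discrete entries.

We solve Tikhomirov's problem and find the correct order of the exponent.

\begin{theorem}\label{th:main}
For every $K,R,p\geq1$ and $\kappa\in(0,1]$ there are $C,n_0>0$ such that the following holds.
Let $n\geq n_0$, and let $A$ be an $n\times n$ matrix with independent centered real or complex entries satisfying
$\|A_{i,k}\|_{\psi_2}\leq K\sqrt{\Exp|A_{i,k}|^2}$. Let $z\neq0$ be a complex number with
$$
|z|\geq\max\Big(n^{\kappa}\sigma^*,\frac{\sigma}{R}\Big).
$$
Then with probability at least $1-n^{-p}$,
$$
s_{\min}(A-z\,\Id)\geq |z|\,\exp\bigg(-C\Big(1+\frac{n(\sigma^*)^2}{|z|^2}\Big)\log n\bigg).
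$$
\end{theorem}

Since $\sigma\leq\sqrt n\,\sigma^*$, the right hand side is at least
$|z|\exp\big(-C'(\sqrt n\,\sigma^*/\sigma)^2\log n\big)$. Thus the factor $n^{\varepsilon}$ in
\cite[Theorem~1.1]{Tik} becomes $C'\log n$. The logarithm is necessary even for Gaussian entries
(Example~\ref{ex:log}). If either condition on $z$ is dropped, then $A-z\,\Id$ can be singular with probability
$1-o(1)$ (Example~\ref{ex:sing}).

As an illustration, take any directed graph on $[n]$ with in- and out-degrees at most $d\in[n^{\kappa},n]$, and put
independent uniform weights $\pm d^{-1/2}$ on its edges. The theorem says that a given $z\neq0$ lies outside the
$n^{-Cn/d}$--pseudospectrum $\{w:\ s_{\min}(A-w\,\Id)\leq n^{-Cn/d}\}$ with probability $1-o(1)$,
where $C=C(z,\kappa)$. A consequence for the circular law is recorded in Section~\ref{s:circ}.

\medskip

We end the introduction with a sketch of the proof. The argument in \cite{Tik} takes a union bound over about
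$n^{n/d}$ chains of submatrices, where $d=|z|^2/(\sigma^*)^2$. For discrete entries a row can fall into a given
hyperplane with probability $e^{-O(d)}$, which is too large for that union bound when $d\ll\sqrt n$.
We argue differently.

Let $z=1$, and let $x$ be a column of $G=(\Id-A)^{-1}$. If $\|x\|_\infty>n^{Cn/d}$, then some polynomially long range
of magnitudes below $\|x\|_\infty$ contains at most a small multiple of $d$ coordinates of $x$.
The other coordinates are either large or small. We give each row a \emph{level}, which measures the
anti-concentration of its product with $x$. Perturbing a row of high level has almost no effect on the small
coordinates. A dimension count then shows that the graph of the variance profile has many long paths through
rows of low level. The level cannot keep increasing along such a path. This produces a set $T$ of indices $k$ for
which guessing $x_k$ costs less than the probability gained from the $k$--th row, and it follows that $G_{T,T}$ is
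close to a matrix of small rank.

A second dimension count shows that perturbations of the rows in $T$ must move many small coordinates of $x$.
The smallness of each such coordinate is a coincidence of probability about $d^{-1/2}$, but naming the coordinate
costs a factor $n$. To overcome this, we resample a block of the rows in $T$ a constant number $h$ of times, and show
that one set of coordinates serves all $h$ copies. This reduces the cost to $n^{1/h}$.

Several ingredients are adapted from earlier work. Comparison with a lazy random vector goes back to Kahn,
Koml\'os and Szemer\'edi \cite{KKS}, and balancing entropy against small ball probability is the principle of inverse
Littlewood--Offord theory \cite{TV09,RV}. The dimension counts were suggested by Geelen's approach to matrix
completion \cite{Geelen}. We also use a Gaussian comparison of van Handel \cite{vH}, and conditioning along nested
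submatrices as in \cite{Tik}.

\section{Notation and preliminaries}

\subsection{Notation and definitions}

Except in the examples, the matrix $A$ in Sections 2 and 3 is normalized as follows.

\begin{Assumption}\label{as}
The entries of $A$ are independent and centered, $n^\kappa\leq d\leq n$, and the variances
$S_{i,k}:=\Exp|A_{i,k}|^2$ satisfy
$$
\|A_{i,k}\|_{\psi_2}\leq K\sqrt{S_{i,k}},\qquad S_{i,k}\leq\frac1d,\qquad
\sum_kS_{i,k}\leq R^2,\qquad\sum_iS_{i,k}\leq R^2.
$$
\end{Assumption}

Here $\|\xi\|_{\psi_2}=\inf\{t>0:\Exp\exp(|\xi|^2/t^2)\leq2\}$. Constants $C,c>0$ and the symbols $O(\cdot)$,
$o(\cdot)$ depend only on $K,R,\kappa,p$, and $n$ is always large. An event holds \emph{with overwhelming
probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$.

We write $B_{I,J}$ for a submatrix of $B$, and $B_J:=B_{J,J}$. Singular values $s_1\geq s_2\geq\dots$ are
extended by zeros, and $\|\cdot\|$ is the Euclidean or the operator norm. We identify $\C^J$ with the vectors supported
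on $J$, and $v_J$ is the projection of $v$ onto $\C^J$. Put
$$
y\cdot v:=\sum_ky_kv_k,\qquad S_i(J):=\sum_{k\in J}S_{i,k},\qquad
\cL_{i,D}(v,t):=\sup_{u\in\C}\Prob\Big\{\Big|\sum_{k\in D}A_{i,k}v_k-u\Big|\leq t\Big\},
$$
and $\cL_i:=\cL_{i,[n]}$. These are non-random functions of $v$. Finally,
$$
M:=\Id-A,\qquad\text{and, when $M$ is invertible,}\qquad G:=M^{-1},\qquad x:=Ge_1 .
$$

\subsection{Two deterministic facts}

\begin{lemma}\label{l:select}
Let $B$ have at most $n$ rows and columns, and let $\|Bv\|\geq\gamma\|v\|$ on an $r$--dimensional subspace $E$,
where $\gamma>0$. Then there is a set $P$ of $r$ rows with $\|(Bv)_P\|\geq\gamma\|v\|/n$ on $E$.
Moreover, $B$ has an $r\times r$ submatrix with $s_{\min}\geq\gamma/n^2$.
\end{lemma}
\begin{proof}
Regard the rows as functionals on $E$, and choose $r$ of them whose determinant has the largest modulus.
By Cramer's rule, each row is a combination of the chosen ones with coefficients of modulus at most one.
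Hence $\|Bv\|\leq\sqrt{nr}\,\|(Bv)_P\|$ on $E$. For the second claim, repeat this with the transpose of the
chosen rows.
\end{proof}

Warren's theorem \cite{Warren} says that $N\geq k$ real polynomials of degree at most two in $k$ variables have at
most $(8eN/k)^k$ strict sign patterns. Applied to $|f_\mu|^2-1-\delta$ with small $\delta>0$, it gives the following.

\begin{lemma}\label{l:warren}
If $f_1,\dots,f_N$ are affine functions on a complex affine space of dimension $r$, then there are at most
$(CN)^{2r}$ distinct sets of the form $\{\mu:|f_\mu(v)|\leq1\}$.
\end{lemma}

\subsection{Anti-concentration}

Let $\omega^i$ be the random vector with coordinates $\delta_k(A'_{i,k}-A''_{i,k})$, where $A',A''$ are copies of $A$,
the $\delta_k$ are uniform on $\{0,1\}$, and all of these are independent. By the Paley--Zygmund and Chebyshev
inequalities, there is $c_0=c_0(K)\in(0,1)$ with
\begin{equation}\label{eq:moderate}
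\Prob\big\{c_0\sqrt{S_{i,k}}\leq|\omega^i_k|\leq c_0^{-1}\sqrt{S_{i,k}}\big\}\geq c_0 .
\end{equation}

\begin{lemma}\label{l:rogozin}
Let $\xi$ be either $\omega^i$ or the $i$--th row of $A$. If at least $m\geq1$ indices $k\in D$ satisfy
$\sqrt{S_{i,k}}\,|v_k|\geq t>0$, then
$$
\sup_u\Prob\{|\xi_D\cdot v-u|\leq\lambda t\}\leq C\lambda/\sqrt m,\qquad\lambda\geq1.
$$
In particular, if $S_i(\{k\in D:|v_k|\geq nt\})\geq d^{-1/20}$, then
$\sup_u\Prob\{|\xi_D\cdot v-u|\leq t\}\leq d^{-9/20}$.
\end{lemma}
\begin{proof}
After multiplying $v$ by $\sqrt{-1}$ if needed, at least $m/2$ of these indices satisfy
$\mathrm{Var}\,\Re(\xi_kv_k)\geq S_{i,k}|v_k|^2/2$. By the Paley--Zygmund inequality for its symmetrization, each
such $\Re(\xi_kv_k)$ lies in any given interval of length $ct$ with probability at most $1-c$.
The Kolmogorov--Rogozin inequality \cite{Rogozin} says that the sum of $m/2$ independent variables with this
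property lies in an interval of length $2\lambda t$ with probability at most $C\lambda/\sqrt m$.
For the last claim, at least $d(d^{-1/20}-1/n)$ indices of the given set have $S_{i,k}\geq n^{-2}$.
\end{proof}

\begin{lemma}\label{l:fourier}
Fix $i$, $v$, $t>0$, and put $g(u):=\exp(-|u|^2/t^2)$ and $\varphi(B):=\Exp\,g(\omega^i_B\cdot v)$.
Then $\varphi$ is non-increasing in $B\subset[n]$, we have $\Exp\,g(\omega^i_B\cdot v+u)\leq\varphi(B)$ for all $u\in\C$,
and $\cL_i(v,t)\leq e\,\varphi([n])$.
\end{lemma}
\begin{proof}
The function $g$ is the characteristic function of a Gaussian vector $\theta$ in $\C=\R^2$. If $\phi_k$ is the
characteristic function of $A_{i,k}v_k$, then that of $\omega^i_kv_k$ is $\psi_k:=(1+|\phi_k|^2)/2$, and
$|\phi_k|\leq\psi_k\leq1$. By Fubini's theorem $\varphi(B)=\Exp\prod_{k\in B}\psi_k(\theta)$, and a shift by $u$
multiplies the integrand by a factor of modulus one. This gives the first two claims. In the same way
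$\Exp\,g(\sum_kA_{i,k}v_k-u)\leq\varphi([n])$, which gives the third.
\end{proof}

The next lemma applies anti-concentration to the vector $x$, although $x$ depends on all the rows.

\begin{lemma}\label{l:count}
Fix $T,D\subset[n]$ with $|T|=r\geq1$, an $r\times n$ matrix $\Lambda$, and $t,\rho>0$. Conditionally on the entries of
$A$ outside $T\times D$, the probability that $M$ is invertible,
$$
2\|\Lambda x\|<t\,s_{\min}(\Lambda G_{[n],T}),\qquad\text{and}\qquad\cL_{i,D}(x,t)\leq\rho\ \text{ for all }i\in T,
$$
is at most $\rho^r$.
\end{lemma}
\begin{proof}
Fix a realization $\hat M$ in this event, with solution $\hat x$. Let $M$ be any realization in the event with
$\|\Lambda x\|\geq\|\Lambda\hat x\|$. The vector $\xi:=M\hat x-e_1$ is supported on $T$, and
$\Lambda G\xi=\Lambda(\hat x-x)$. Hence $\|\xi\|\leq t$, and so $|(M\hat x-e_1)_i|\leq t$ for all $i\in T$.
Since $\hat x$ is fixed and $\cL_{i,D}(\hat x,t)\leq\rho$, such realizations $M$ have probability at most $\rho^r$.
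Now take $\hat M$ minimizing $\|\Lambda\hat x\|$, or a minimizing sequence if the infimum is not attained.
\end{proof}

\subsection{Uniform bounds on norms of submatrices}

It is important that the next estimate has no logarithmic loss.

\begin{lemma}\label{l:norm}
There is $C=C(K,R)$ such that for each fixed $\beta>0$, w.o.p.\ $\|A\|\leq C$ and $\|A_J\|\leq C\beta^{1/4}$ for all
$J\subset[n]$ with $|J|\leq\beta d$.
\end{lemma}
\begin{proof}
Treating real and imaginary parts separately, assume that $A$ is real. Let $\Gamma$ have independent
$N(0,S_{i,k})$ entries. The increments of the process $(u,v)\mapsto u\cdot Av$ are $CK$--subgaussian in the canonical
metric of $u\cdot\Gamma v$, and pairs of unit vectors form a set of diameter at most $2d^{-1/2}$ in that metric.
Talagrand's comparison theorem \cite[Theorems~8.5.5 and~8.6.1]{Ver} gives, with probability at least
$1-2\exp(-\log^2n)$,
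$$
\max_{|J|\leq m}\|A_J\|\leq CK\Big(\Exp\max_{|J|\leq m}\|\Gamma_J\|+d^{-1/2}\log n\Big).
$$
It suffices to bound the expectation by $C\min(m/d,R^2)^{1/4}+o(1)$, and to take $m=\beta d$ and $m=n$.

We use the comparison from \cite{vH}. Let $\tilde\Gamma,\tilde S$ be the symmetric $2n\times2n$ dilations of
$\Gamma,S$. Then $\|\Gamma_J\|$ is the supremum of $Z_v:=v\cdot\tilde\Gamma v$ over real unit vectors $v$ supported on
the two copies of $J$. Put $\|v\|_i^2:=\sum_k\tilde S_{i,k}v_k^2$ and $y_i(v):=v_i\|v\|_i$. Given $v,w$, let
$\Delta_i:=v_i^2-w_i^2$ and
$$
a_i:=(v_i-w_i)(\|v\|_i+\|w\|_i),\qquad b_i:=(v_i+w_i)(\|v\|_i-\|w\|_i).
$$
Then $a+b=2(y(v)-y(w))$ and $a\cdot b=\Delta\cdot\tilde S\Delta$. Therefore
\begin{align*}
\Exp(Z_v-Z_w)^2&=\sum_i(v_i-w_i)^2\|v+w\|_i^2+\Delta\cdot\tilde S\Delta\leq\|a\|^2+a\cdot b\\
&\leq\|a+b\|^2-a\cdot b\leq4\|y(v)-y(w)\|^2+\Delta\cdot|\tilde S|\Delta,
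\end{align*}
where $|\tilde S|=(\tilde S^2)^{1/2}$. By the Sudakov--Fernique inequality,
$\Exp\sup Z_v\leq2\,\Exp\sup g\cdot y(v)+\Exp\max_ig'_i$, where $g\sim N(0,\Id)$ and $g'\sim N(0,|\tilde S|)$.
Since $|\tilde S|_{i,i}\leq((\tilde S^2)_{i,i})^{1/2}\leq R/\sqrt d$, the last term is $o(1)$. By Cauchy--Schwarz,
$$
g\cdot y(v)\leq\max_k\Big(\sum_{i\in\mathrm{supp}\,v}\tilde S_{i,k}\,g_i^2\Big)^{1/2}
\leq\min(m/d,R^2)^{1/4}\max_k\Big(\sum_i\tilde S_{i,k}\,g_i^4\Big)^{1/4}.
$$
By Rosenthal's inequality, each fixed $L^a$ norm of $\sum_i\tilde S_{i,k}(g_i^4-3)$ is at most $C_ad^{-1/2}$.
Taking $a>2/\kappa$, we see that the last maximum has bounded expectation.
\end{proof}

\begin{lemma}\label{l:few}
There is $C=C(K)$ with the following property. If $|J|\leq\beta d$, $r\geq1$, and $Z$ is a fixed $n\times|J|$ matrix, then
$\Prob\{s_r(A_{J,[n]}Z)>C\sqrt\beta\,\|Z\|\}\leq e^{-r\beta d}$.
\end{lemma}
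\begin{proof}
We may assume $r\leq|J|$. Then $r\,s_r(A_{J,[n]}Z)$ is at most the supremum of $\Re\,\mathrm{tr}(U^*A_{J,[n]}ZV)$ over
$|J|\times r$ matrices $U,V$ of operator norm at most one. At the cost of a factor $2$, each of $U,V$ can be restricted to
a $1/4$--net of size at most $9^{2r|J|}$. For fixed $U,V$ the trace has subgaussian norm at most
$CK\sqrt{r/d}\,\|Z\|$. A union bound finishes the proof.
\end{proof}

\section{The smallest singular value of inhomogeneous matrices}

Theorem~\ref{th:main} follows from the next statement, applied to $A/z$ with $d=\min(n,|z|^2/(\sigma^*)^2)$.

\begin{theorem}\label{th:norm}
Under Assumption~\ref{as}, for all large $n$,
$$
\Prob\big\{s_{\min}(\Id-A)<n^{-Cn/d}\big\}\leq n^{-p}.
$$
\end{theorem}

Before the proof, we show that the exponent in Theorem~\ref{th:main} has the right order and that both conditions on
$z$ are needed.

\begin{Example}\label{ex:log}
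Let $m\in[n^\kappa,n/2]$ divide $n$. Let $A$ be block lower bidiagonal, with independent $m\times m$ standard real
Gaussian blocks $A^{l,l}$ and $A^{l+1,l}$, and let $z=\sqrt m/4$. Then $\sigma^*=1$ and $\sigma=\sqrt{2m}$.

For $k\leq m$ put $\xi_k:=\|(\Gamma_k-z\,\Id)^{-1}g\|$, where $\Gamma_k$ and $g$ are an independent standard Gaussian
matrix and vector of order $k$. By rotation invariance we can replace $g$ with $\chi_ke_1$, where $\chi_k=\|g\|$.
The unit vector orthogonal to the last $k-1$ rows of $\Gamma_k-z\,\Id$ has first coordinate distributed, up to sign, as
$(1+\xi_{k-1}^2)^{-1/2}$. Hence $\xi_k^{-1}$ is distributed as
$$
\chi_k^{-1}\,\big|g_0-z(1+\xi_{k-1}^2)^{-1/2}\big|,
$$
with $\chi_k$, $\xi_{k-1}$ and $g_0\sim N(0,1)$ independent. For $k\geq m/2$ this gives
$\Exp\,\xi_k^{-1}\leq2/\sqrt m+\frac12\min(1,\Exp\,\xi_{k-1}^{-1})$, so $\Exp\,\xi_m^{-1}\leq5/\sqrt m$ for large $m$.

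Fix a unit vector $y_1\in\R^m$, and set $y_{l+1}:=-(A^{l+1,l+1}-z\,\Id)^{-1}A^{l+1,l}y_l$. The matrix $A-z\,\Id$ maps
$(y_1,\dots,y_{n/m})$ to $((A^{1,1}-z\,\Id)y_1,0,\dots,0)$. The ratios $\|y_{l+1}\|/\|y_l\|$ are independent copies of
$\xi_m$, independent of $A^{1,1}$. Thus $\Exp\,s_{\min}(A-z\,\Id)\leq5z(5/\sqrt m)^{n/m-1}$, and with
probability $1-o(1)$,
$$
s_{\min}(A-z\,\Id)\leq z\,m^{-n/(5m)}\leq|z|\exp\Big(-\frac{\kappa}{80}\cdot\frac{n(\sigma^*)^2}{|z|^2}\log n\Big).
$$
\end{Example}

\begin{Example}\label{ex:sing}
Take a vertex $o$ and disjoint sets $V_1,\dots,V_k$ of size $m$. Put independent signs on all edges
$\{o\}\to V_1\to\dots\to V_k\to\{o\}$. Let $\Theta$ be the sum, over the $m^k$ cycles through $o$, of the products of
the signs. Every $z\neq0$ with $z^{k+1}=\Theta$ is an eigenvalue of the signed adjacency matrix.
The variable $\Theta$ is a symmetric integer with $|\Theta|\leq m^k$ and $\Exp\,\Theta^2=m^k$. So some integer
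$\theta\geq m^{k/2}/2$ has $\Prob\{\Theta=\theta\}\geq m^{-2k}/4$.

Let $A$ be the direct sum of $m^{2k+1}$ independent copies, and $z:=\theta^{1/(k+1)}$. Then $A-z\,\Id$ is singular with
probability at least $1-e^{-m/4}$, while $\sigma^*=1$, $\sigma=\sqrt m$ and $z\geq\frac12\sigma^{k/(k+1)}$.
For fixed $k$ we have $z\geq n^{\kappa}\sigma^*$ with $\kappa=\kappa(k)>0$, so the condition $|z|\geq\sigma/R$ cannot be
dropped. For $k=\lceil\log m\rceil$ we have $z\geq\sigma/4$ and $z\geq\exp(c\sqrt{\log n})\,\sigma^*$, so $n^\kappa$
cannot be replaced with $\exp(c\sqrt{\log n})$.
\end{Example}

\begin{Remark}
We do not determine the best constant $C$. Also, optimality refers to the worst profile. For doubly stochastic
profiles a much stronger bound is conjectured in \cite{Tik}, and we do not address that conjecture.
\end{Remark}

We turn to the proof of Theorem~\ref{th:norm}. For all but countably many $\delta\in(0,1)$, the matrix
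$\Id-(1-\delta)A$ is almost surely invertible. Letting $\delta\to0$ and using Fatou's lemma, we may assume that
\emph{$M$ is almost surely invertible}. Fix the constants
$$
b:=\Big\lceil\frac{20(p+10)}{\kappa}\Big\rceil+1,\quad j_*:=\Big\lceil\frac{100}{\kappa}\Big\rceil,\quad
\ell_*:=(j_*+1)b,\quad q:=\ell_*+2,\quad h:=\Big\lceil\frac{20}{\kappa}\Big\rceil,
$$
and put
$$
\zeta:=d^{-3^{-\ell_*}/1000},\qquad N_\ell:=\lceil d^{(\ell+5)/20}\rceil\quad(1\leq\ell\leq\ell_*),\qquad
t_s:=n^{100s}\quad(0\leq s\leq n^2).
$$

\subsection{Levels of rows}

We measure anti-concentration by sampling, so that the result has low complexity as a function of the vector.
Let $\omega^{i,\mu}$, $\mu\leq N_{\ell_*}$, be independent copies of $\omega^i$, independent of $A$.
Row $i$ \emph{passes test $\ell$ for $(v,t)$} if fewer than $\log^2n$ indices $\mu\leq N_\ell$ satisfy
$|\omega^{i,\mu}\cdot v|\leq t$.

A \emph{slab} for $(i,\ell,B)$ is either the empty set or a set $\{\mu\leq N_\ell:|\omega^{i,\mu}\cdot y|\leq1\}$ with
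$y\in\C^B$. By Lemma~\ref{l:warren} there are at most $2n^{C|B|}$ of them.
Part (c) below is an inverse Littlewood--Offord statement. Its point is the saving $d^{-1/5}$ in the size of $\Sigma$.

\begin{lemma}\label{l:tests}
Fix $v,t,i,\ell$. The following hold w.o.p.\ over the samples, uniformly in $v,t,i,\ell$.
\begin{itemize}
\item[(a)] If row $i$ passes test $\ell$, then $\cL_i(v,t/n)\leq N_\ell^{-1}\log^3n$.
\item[(b)] If $S_i(\{k:|v_k|\geq nt\})\geq\zeta^2$, then row $i$ passes test $1$.
\item[(c)] If row $i$ fails test $\ell$, then there are a set $B$ with $|B|\leq2d^{2/5}$ and a slab $\Sigma$ for
$(i,\ell,B)$ with $|\Sigma|\leq CN_\ell\,d^{-1/5}$ such that, for each $k\notin B$ with $S_{i,k}\geq n^{-2}$, some
vector $y$ in the list
\begin{equation}\label{eq:list}
e_k,\qquad e_k+\omega^{i,\mu}_B/\omega^{i,\mu}_k\quad(\mu\in\Sigma,\ \omega^{i,\mu}_k\neq0)
\end{equation}
satisfies $|y\cdot v|\leq n^2t$.
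\end{itemize}
\end{lemma}
\begin{proof}
Write $\omega=\omega^i$ and $\pi:=\Prob\{|\omega\cdot v|\leq t\}$. By Chernoff's inequality, w.o.p.\ passing test $\ell$
implies $\pi\leq2N_\ell^{-1}\log^2n$, and failing it implies $\pi\geq\frac16N_\ell^{-1}\log^2n$.
Lemma~\ref{l:fourier} at scale $t/n$ gives $\cL_i(v,t/n)\leq e(\pi+e^{-n^2})$, which proves (a).
Under the hypothesis of (b), Lemma~\ref{l:rogozin} gives $\pi\leq d^{-9/20}\leq1/N_1$, which proves (b).

For (c) we may assume $\pi\geq\frac16N_\ell^{-1}\log^2n$. Let $B_0$ consist of $\lceil d^{2/5}\rceil$ indices with the
largest values of $\sqrt{S_{i,k}}\,|v_k|$, and let $\tau$ be the least of these values.
If $\tau\leq t\log n$, take $B=B_0$, $\Sigma=\emptyset$ and $y=e_k$. Assume now that $\tau>t\log n$.

Let $g,\varphi$ be as in Lemma~\ref{l:fourier}, so that $\varphi(B)\geq\pi/e\geq n^{-C}$ for all $B$.
Starting from $B=B_0$, add an index $k$ as long as there is one with $\varphi(B\cup\{k\})\leq(1-c_0/2)\varphi(B)$.
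This stops after $O(\log n)$ steps. Let $k\notin B$ and $S_{i,k}\geq n^{-2}$, and let $\Omega_k$ be the event in
\eqref{eq:moderate}. By Lemma~\ref{l:fourier},
$$
\Exp\big[g(\omega_B\cdot v+\omega_kv_k)\mathbf 1_{\Omega_k}\big]\geq\varphi(B\cup\{k\})-(1-c_0)\varphi(B)
\geq c_0\varphi(B)/2 .
$$
So with probability at least $cN_\ell^{-1}\log^2n$, the event $\Omega_k$ holds and
$|\omega_B\cdot v+\omega_kv_k|\leq t\log n$. Hence w.o.p., for every such $k$, one of the $N_\ell$ samples has both
properties. The corresponding vector $y$ satisfies $|y\cdot v|\leq n^2t$, and the index of the sample lies in the slab
$\Sigma:=\{\mu\leq N_\ell:|\omega^{i,\mu}_B\cdot v|\leq2\tau/c_0\}$.
Since $B\supset B_0$, Lemma~\ref{l:rogozin} shows that each $\mu$ lies in $\Sigma$ with probability at most $Cd^{-1/5}$.
As $N_\ell\,d^{-1/5}\geq d^{1/10}$, Chernoff's inequality gives the bound on $|\Sigma|$.
\end{proof}

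By Fubini's theorem we can \emph{fix the samples for the rest of the proof} so that, w.o.p.\ over $A$, the
conclusions of Lemma~\ref{l:tests} hold for $v=x$, all $i,\ell$ and all $t=t_s$. Call this event $\mathcal E_0$.

\begin{defi}[Levels and patterns]
Let $v\in\C^n$. The \emph{level} $\ell_s(i)$ is the largest $\ell$ such that row $i$ passes test $\ell$ for $(v,t_s)$,
or $0$ if there is none. The \emph{state} of $i$ at scale $s$ is the pair $(\ell_s(i),\mathbf 1_{|v_i|>t_s})$.
The \emph{pattern} of $v$ is the array of all states at all scales $s\leq n^2$.
For $s<n^2$, let $W_s$ be the set of indices whose states at $s$ and $s+1$ differ, and put
$$
X_s:=\{k\notin W_s:|v_k|>t_{s+1}\},\qquad F_s:=\{k\notin W_s:|v_k|\leq t_s\}.
$$
Unless stated otherwise, these objects refer to $v=x$.
\end{defi}

The sets $X_s,F_s,W_s$ partition $[n]$. A row passes all tests up to its level. Both components of the state are
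non-increasing in $s$, so each index lies in at most $\ell_*+1$ of the sets $W_s$. For $T\subset[n]$ let
$$
E_T:=\{v\in\C^n:\ (Mv-e_1)_i=0\text{ for all }i\notin T\}.
$$
This affine space has dimension $|T|$ and is determined by the rows outside $T$. By Lemma~\ref{l:warren},
\begin{equation}\label{eq:patterns}
\text{the vectors of $E_T$ have at most $n^{C|T|}$ distinct patterns.}
\end{equation}

\subsection{Submatrices of the inverse}

The \emph{cell} with center $i$ and integer cost $w\in[d,n^2]$ is the set $\{k:S_{i,k}\geq1/w\}$. It has at most $R^2w$
elements. For a family $\cI$ of cells, each given with its center and cost, $\|\cI\|$ denotes the total cost.
There are at most $n^{4w/d}$ families with $\|\cI\|\leq w$.

\begin{lemma}\label{l:cover}
For any $I,Z\subset[n]$ there is a family $\cI$ of cells with centers in $I$ whose union $\cC$ satisfies
$S_i(Z\setminus\cC)<\zeta^2$ for all $i\in I$, and $\|\cI\|\leq10\,\zeta^{-2}|Z\cap\cC|\log n$.
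\end{lemma}
\begin{proof}
We have $S_i(Z')=\int_0^{1/d}|\{k\in Z':S_{i,k}\geq y\}|\,dy$. If each cell with center $i$ and cost $w$ has at most
$\beta w$ points of $Z'$, then the integral is at most $1/n+4\beta\log n$. So when $S_i(Z')\geq\zeta^2$, some such cell
has at least $\zeta^2w/(10\log n)$ points of $Z'$. Add such cells one at a time, taking for $Z'$ the uncovered part
of $Z$.
\end{proof}

Fix a scale $s$ and a family $\cI$ with centers outside $W_s$. Let $\cC$ be the union of its cells, and $\cC_\ell$ the
union of those whose center $i$ has $\ell_s(i)\leq\ell$. Put
\begin{equation}\label{eq:PiH}
\begin{split}
\Pi_\ell&:=\cC_\ell\cup(\cC\cap F_s),\\
H_\ell&:=\{i\in\cC\setminus W_s:\ell_s(i)\geq\ell\}\cup\{i\notin W_s:\ell_s(i)\geq\ell+b\}.
\end{split}
\end{equation}

\begin{prop}\label{p:inverse}
With probability at least $1-n^{-p-3}$ the following hold.
\begin{itemize}
\item[(a)] If $\ell_s(i)\geq b$, then $|G_{k,i}|\leq2n|x_k|/t_s$ for all $k$.
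\item[(b)] For every $s<n^2$, every non-empty family $\cI$ with centers outside $W_s$, and every
$1\leq\ell\leq\ell_*-b$, at most $4d^{-1/20}\|\cI\|$ singular values of $G_{\Pi_\ell,H_\ell}$ exceed $n^{-50}$.
\end{itemize}
\end{prop}
\begin{proof}
We bound the probability that $\mathcal E_0$ holds and one of the claims fails.
For (a), apply Lemma~\ref{l:count} with $T=\{i\}$, $D=[n]$, $\Lambda=e_k^\top$, $t=t_s/n$ and
$\rho=N_b^{-1}\log^3n\leq n^{-p-9}$, and sum over $i,k,s$.

For (b), put $w:=\|\cI\|$ and $r:=\lceil wd^{-1/20}\rceil$. A center of level at most $\ell$ fails test $\ell+1$ for
$(x,t_s)$, so Lemma~\ref{l:tests}(c) gives it a pair $(B,\Sigma)$. By the \emph{data} we mean $s,\ell,\cI$, the set of
centers of level at most $\ell$, and their pairs $(B,\Sigma)$. There are at most $w/d$ cells. Hence for given $w$ the data
take at most $\exp(Cwd^{-3/5}\log n)\leq e^r$ values, and the union $B^*$ of the sets $B$ has at most $r$ elements.

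The data assign a list of at most $CN_{\ell+1}d^{-1/5}$ vectors to each $k\in\cC\setminus B^*$, as follows.
If $k\in\cC_\ell$, take the list \eqref{eq:list} of the first cell that contains $k$ and has a center of level at most
$\ell$. Otherwise take $\{e_k\}$. For $k\in\Pi_\ell\setminus B^*$ choose $y^k$ in the list with
$|y^k\cdot x|\leq n^2t_s$, and for $k\in\Pi_\ell\cap B^*$ put $y^k:=0$. The matrix $\tilde\Lambda$ with rows $y^k$
differs from $\Id_{\Pi_\ell,[n]}$ only in the columns $B^*$.

Let $H',H''$ be the two sets forming $H_\ell$ in \eqref{eq:PiH}. If $s_r(\tilde\Lambda G_{[n],H'})$ and
$s_r(\tilde\Lambda G_{[n],H''})$ are both at most $n^{-51}$, then $G_{\Pi_\ell,H_\ell}$ is within $2n^{-51}$ of a matrix
of rank at most $3r$, and (b) holds.

Suppose that $s_r(\tilde\Lambda G_{[n],H'})>n^{-51}$. By Lemma~\ref{l:select} there are $r$ rows of $\tilde\Lambda$,
forming a matrix $\Lambda$, and a set $T\subset H'$ of size $r$ with $s_{\min}(\Lambda G_{[n],T})\geq n^{-53}$.
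Also $\|\Lambda x\|\leq n^3t_s$. The rows in $T$ lie outside $W_s$, so they pass test $\ell$ for $(x,t_{s+1})$ and have
$\cL_i(x,n^{99}t_s)\leq N_\ell^{-1}\log^3n$. For fixed data, Lemma~\ref{l:count} and a union bound over $T\subset\cC$ and
$\Lambda$ give probability at most
$$
\binom{|\cC|}{r}^2\big(CN_{\ell+1}d^{-1/5}\big)^r\Big(\frac{\log^3n}{N_\ell}\Big)^r
\leq\big(Cd^{1/10+1/20-1/5}\log^3n\big)^r\leq d^{-r/25}.
$$
For $H''$ the same argument gives $(Cn^2N_{\ell+1}N_{\ell+b}^{-1}\log^3n)^r\leq n^{-r}$.
Multiplying by $e^r$ and summing over the integers $w\geq d$, we get $n^{-\omega(1)}$.
\end{proof}

\subsection{Invertibility of thin submatrices}

\begin{defi}[Thin pairs]
A \emph{path} is a sequence $i_0,\dots,i_q$ in $[n]$, and its \emph{weight} is $\prod_{a=1}^qS_{i_a,i_{a-1}}$.
Let $\wt(Y,Z)$ be the total weight of the paths that lie in $Y$ and have $i_0\in Z$.
A pair $(J,Z)$ is \emph{$\eta$--thin} if $\wt(Y,Z)\leq\eta|Y|$ for all $Y\subset J$.
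\end{defi}

The paths with a prescribed vertex at a prescribed position have total weight at most $R^{2q}$.

A \emph{rule} is a non-random map from $h$--tuples of patterns to pairs $(Q_0,Q_1)$ of disjoint subsets of $[n]$.
We show that thin submatrices selected by a rule are well invertible.

\begin{prop}\label{p:thin}
There is a constant $\alpha\in(0,1/h)$ such that for every rule $\Phi$ the following holds w.o.p.
Let $T\subset[n]$, let $(Q_0,Q_1)$ be the value of $\Phi$ on the patterns of any $h$ vectors of $E_T$, and put
$Q:=Q_0\cup Q_1$. Suppose that $|Q_1|\leq h\alpha d$.
\begin{itemize}
\item[(a)] If $T=\emptyset$ and $(Q,Q_0)$ is $\sqrt\zeta$--thin, then $\|M_Qy\|\geq c\|y\|$ for all $y\in\C^Q$.
\item[(b)] If $|T|\geq\sqrt d$ and $(Q_0,Q_0)$ is $\sqrt\zeta$--thin, then $\|M_Qy\|\geq c\|y\|$ on a subspace of
$\C^Q$ of codimension at most $2|T|/\sqrt{\log n}$.
\end{itemize}
\end{prop}
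\begin{proof}
Given disjoint sets $(J_0,J_1)$, let $\sP_0,\sP_1$ be the coordinate projections onto them. For a binary word
$u=(u_0,\dots,u_k)$ put $A^u:=\sP_{u_k}A\,\sP_{u_{k-1}}\cdots A\,\sP_{u_0}$, and define $S^u$ in the same way.
Call $u$ \emph{sparse} if it has no two consecutive ones. The constants in Steps 1--3 do not depend on $\alpha$.

\smallskip
\emph{Step 1. There is a constant $q_2$ such that, if $(J_0\cup J_1,J_0)$ is $\sqrt\zeta$--thin, then
$\|S^u\mathbf 1\|_\infty\leq n^{-2}$ for all sparse words with $q_2+1$ letters.}

Put $\theta:=\zeta^{1/(10q)}$. By submultiplicativity of the $\ell_\infty\to\ell_\infty$ norm, it suffices to prove
$\|S^u\mathbf 1\|_\infty\leq\theta$ for sparse words with $q_1+1$ letters, where $q_1$ is a large constant.
Suppose this fails. Put
$$
f_a:=S^{(u_0,\dots,u_a)}\mathbf 1,\qquad Y_a:=\{i:f_a(i)>\theta(2R^2)^{a-q_1}\}\subset J_{u_a}.
$$
Since $\|f_{a-1}\|_\infty\leq R^{2q_1}$, each $i\in Y_a$ with $a\geq1$ has $S_i(Y_{a-1})\geq c\theta$.
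So all $Y_a$ are non-empty, and summing over $i$ gives $|Y_a|\leq C|Y_{a-1}|/\theta$.
If $u_a=0$ and $a+q<q_1$, then thinness for $Y_a\cup\dots\cup Y_{a+q}$ gives
$(c\theta)^q|Y_{a+q}|\leq C\sqrt\zeta\,\theta^{-q}|Y_a|$. Hence
$$
\max(|Y_{a+q}|,|Y_{a+q+1}|)\leq\zeta^{1/10}|Y_a|.
$$
One of $u_{a+q},u_{a+q+1}$ is zero, so we can iterate. Since $\zeta\leq n^{-c}$, a bounded number of iterations
produces an empty set. This is a contradiction when $q_1$ is large.

\smallskip
\emph{Step 2.} Call $i\in J_0\cup J_1$ \emph{aligned} if
$|(Av)_i|^2>\log^2n\sum_kS_{i,k}|v_k|^2$ for some column $v$ of some $A^u$, where $u$ has at most $q_2$ letters.
We claim that w.o.p., for all $T$ and $(Q_0,Q_1)$ as in the statement, there is a set $B$ with
$|B|\leq|T|/\sqrt{\log n}$ such that $(Q_0\setminus B,Q_1\setminus B)$ has no aligned index.

Fix $(J_0,J_1)$ and all rows but the $i$--th. By induction on the length of $u$, a given column of $A^u$ lies in a
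fixed subspace of dimension at most $q_2$: each multiplication by $A$ adds only the direction $e_i$.
Modulo null vectors, choose a basis of this subspace that is orthonormal for the seminorm
$(\sum_kS_{i,k}|v_k|^2)^{1/2}$. The products of row $i$ with the basis vectors have bounded subgaussian norms.
So $i$ is aligned with conditional probability at most $\exp(-c\log^2n)$.

If the claim fails, we can delete $r:=\lfloor|T|/\sqrt{\log n}\rfloor+1$ indices $i_1,\dots,i_r$ from $Q$ in turn, each
aligned at the time of its deletion. Fix $T,i_1,\dots,i_r$, and condition on all rows other than $i_1,\dots,i_r$.
By \eqref{eq:patterns} for $E_{T\cup\{i_1,\dots,i_r\}}\supset E_T$, there are at most $n^{C(|T|+r)}$ candidates for
$(Q_0,Q_1)$. For a fixed candidate, the event concerning $i_a$ does not involve the rows $i_1,\dots,i_{a-1}$.
Exposing the rows in the order $i_r,\dots,i_1$ gives probability at most $\exp(-cr\log^2n)$.
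Since $|T|\leq r\sqrt{\log n}$, a union bound proves the claim.

\smallskip
\emph{Step 3.} We claim that w.o.p., for all $T,(Q_0,Q_1)$ as in the statement and all $B$ with $|B|\leq|T|$, the
pair $(J_0,J_1)=(Q_0\setminus B,Q_1\setminus B)$ satisfies
\begin{equation}\label{eq:return}
s_{r'}\big(\sP_1A(\sP_0A)^a\sP_1\big)\leq C\sqrt\alpha\,\|A\|^a\quad(0\leq a\leq q_2),\qquad
r':=\lceil(1+|T|/d)\log^2n\rceil .
\end{equation}
Indeed, fix $T,B,J_1$, and condition on the rows outside $J_1$. By \eqref{eq:patterns} there are at most $n^{C(|T|+d)}$
candidates for $J_0$, and for each of them the matrix $(\sP_0A)^a\sP_1$ is fixed.
By Lemma~\ref{l:few}, \eqref{eq:return} fails with probability at most $\exp(-h\alpha(|T|+d)\log^2n)$.
This suffices for the union bound.

\smallskip
\emph{Step 4.} Assume the events of Steps 2 and 3, and of Lemma~\ref{l:norm} with $\beta=h\alpha$.
Take $B$ from Step 2, and put $(J_0,J_1):=(Q_0\setminus B,Q_1\setminus B)$ and $J:=Q\setminus B$.
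No index is aligned, so by induction $|(A^u)_{i,k}|^2\leq(\log n)^{2q_2}(S^u)_{i,k}$ for words with $q_2+1$ letters.
Thus $\|A^u\|\leq n^{-1/3}$ whenever Step 1 applies to $u$.

In case (a) we have $B=\emptyset$. Expand $A_Q^{q_2}$ as the sum of $A^u$ over all words with $q_2+1$ letters.
Sparse words contribute $o(1)$. Every other term has a factor $\sP_1A\sP_1$, so its norm is at most $C\alpha^{1/4}$.
For small $\alpha$ we get $\|A_Q^{q_2}\|\leq1/2$. Now (a) follows from
$\Id-A_Q^{q_2}=(\Id+A_Q+\dots+A_Q^{q_2-1})M_Q$.

In case (b), Step 1 for the pair $(J_0,\emptyset)$ applies to the word of $q_2+1$ zeros. A word with $2q_2+2$ letters
either contains this word, or contains $1\,0^a\,1$ with $a\leq q_2$. By \eqref{eq:return}, for small $\alpha$ the matrix
$A_J^{2q_2+1}$ is the sum of a matrix of norm at most $1/2$ and a matrix of rank at most $Cr'$.
For $y\in\C^J$ in the kernel of the latter, $\|M_Qy\|\geq\|M_Jy\|\geq c\|y\|$ as before.
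Finally, $|B|+Cr'\leq2|T|/\sqrt{\log n}$.
\end{proof}

\subsection{Critical scales}

Call a scale $s$ \emph{critical} if $|W_s|\leq\alpha d$ and the pair
$(\{i\notin W_s:\ell_s(i)<b\},X_s)$ is not $\zeta$--thin. This is a property of the pattern. Put
$$
L:=2(q+1)(\ell_*+1)+1,\qquad s_*:=\lceil2L(\ell_*+1)n/(\alpha d)\rceil\leq n^2 .
$$
Given a pattern, let $a\geq0$ be the first multiple of $L$ for which $W^*:=W_a\cup\dots\cup W_{a+L-1}$ has at most
$\alpha d$ elements. By the pigeonhole principle $a+L\leq s_*$. Define
$$
H:=\{i:\ell_{a+1}(i)\geq b\},\qquad Q_0:=X_a\setminus(W^*\cup H),\qquad Q_1:=W^*\setminus H .
$$
Let $\Phi_1$ be the rule that computes $(Q_0,Q_1)$ in this way from its first argument.

\begin{lemma}\label{l:critical}
Assume that $\|A\|\leq C$, and that the conclusions of Proposition~\ref{p:inverse} and of Proposition~\ref{p:thin} for
$\Phi_1$ hold. If $\|x\|_\infty>t_{s_*}$, then $x$ has a critical scale.
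\end{lemma}
\begin{proof}
Suppose first that $(Q,Q_0)$ is $\sqrt\zeta$--thin, where $Q=Q_0\cup Q_1$. Counting dimensions, we find a unit vector
$(\lambda,\xi)\in\C\times\C^H$ such that
$$
v:=\frac{\lambda x}{n^{50}t_a}+G\xi
$$
vanishes on $H$. By Proposition~\ref{p:inverse}(a), $v_k=(\lambda+o(1))\,x_k/(n^{50}t_a)$ uniformly in $k$.
Outside $Q\cup H$ we have $|x_k|\leq t_a$, so $\|v_{Q^c}\|=O(n^{-49})$. Also $\|Mv-\xi\|\leq n^{-50}$ and $\xi_Q=0$.
Thus $\|M_Qv_Q\|=O(n^{-49})$, and Proposition~\ref{p:thin}(a) gives $\|v\|=O(n^{-49})$.
It follows that $\|\xi\|=o(1)$, so $|\lambda|\geq1/2$. But then $\|x\|_\infty>t_{a+1}$ gives $\|v\|_\infty>1$,
a contradiction.

Hence some $Y\subset Q$ has $\wt(Y,Q_0)>\sqrt\zeta\,|Y|$. A path meets $W_s$ for at most $(q+1)(\ell_*+1)$ values of $s$,
that is, for at most half of the scales $a+1,\dots,a+L-1$. So one of these scales satisfies
$\wt(Y\setminus W_s,Q_0)>\sqrt\zeta\,|Y|/2\geq\zeta|Y|$. For this $s$ we have $W_s\subset W^*$, $Q_0\subset X_s$, and
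$\ell_s(i)<b$ on $Q$. Thus $s$ is critical.
\end{proof}

At a critical scale we now find a set $U$ of small entropy which meets most paths through rows of low level.
The next lemma is deterministic and uses only the pattern.

\begin{lemma}\label{l:block}
Let $s$ be a critical scale. There are an integer $1\leq j\leq j_*$, a family $\cI$ with centers outside $W_s$, a set
$U\subset[n]\setminus W_s$ and a level $\ell<jb$ with the following properties. Here
$T:=\{i\in U:\ell_s(i)=\ell\}$, $m:=|T|$, and we use the notation \eqref{eq:PiH}.
\begin{itemize}
\item[(i)] Each $i\in U$ satisfies
\begin{equation}\label{eq:U}
\ell_s(i)<jb,\qquad i\in\Pi_{\ell_s(i)},\qquad S_i(X_s\cap\cC_{\ell_s(i)})\geq\zeta^2 .
\end{equation}
\item[(ii)] At most $m/2$ elements of $U$ have level larger than $\ell$.
\item[(iii)] $d\leq\|\cI\|\leq d^{1/50}m$.
\item[(iv)] The pair $([n]\setminus(W_s\cup U\cup H_{jb}),X_s)$ is $2\zeta$--thin.
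\item[(v)] The \emph{signature} $(s,\cC_\ell,U,T)$ belongs to a list of at most $d^{m/50}$ quadruples, which depends on
$m$ but not on the pattern.
\end{itemize}
\end{lemma}
\begin{proof}
We drop the index $s$ and write $\wt(Y):=\wt(Y,X)$. For $1\leq j\leq j_*+1$, let $Y_j$ maximize $\wt(Y)-\zeta|Y|$ over
the subsets of $\{i\notin W:\ell(i)<jb\}$. The maximum is positive because $s$ is critical, so $Y_j\neq\emptyset$.
Since $d^{j_*/100}\geq n$, some $j\leq j_*$ has $|Y_{j+1}|\leq d^{1/100}|Y_j|$. Fix it, and put
$Y^\circ:=Y_j\cup Y_{j+1}$.

For each level, apply Lemma~\ref{l:cover} with $Z=Y^\circ$ and with $I$ the elements of $Y^\circ$ of that level.
Let $\cI$ be the union of these families. Then
\begin{equation}\label{eq:cost}
\|\cI\|\leq C\zeta^{-2}d^{1/100}|Y_j|\log n,\qquad S_i(Y^\circ\setminus\cC_{\ell(i)})<\zeta^2\quad(i\in Y^\circ).
\end{equation}
Let $U^0$ be the set of all $i\notin W$ satisfying \eqref{eq:U}. Apply Lemma~\ref{l:cover} once more, with $Z=U^0$ and
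$I=[n]$, to get a family $\cI'$ with union $\cC'$. Put $U:=U^0\cap\cC'$. Then (i) holds.

We claim that
\begin{equation}\label{eq:blocked}
\wt(Y)\leq C\zeta^2|Y|\qquad\text{for all }Y\subset Y^\circ\setminus(U\cup H_{jb}).
\end{equation}
Call a step $k\to i$ inside $Y$ \emph{bad} in any of three cases: $k\notin\cC_{\ell(i)}$; or $k\in U^0\setminus U$; or
$k\in X\cap\cC_{\ell(i)}$ and $S_i(X\cap\cC_{\ell(i)})<\zeta^2$. The bad steps into a given $i$ have total weight at most
$3\zeta^2$. So the paths with a bad step have weight at most $3qR^{2q}\zeta^2|Y|$.

Suppose that a path in $Y$ starts in $X$ and has no bad step. Let $1\leq a<q$ and $i_{a-1}\in X$.
Since the step into $i_a$ is not bad, $i_a$ satisfies the last condition of \eqref{eq:U}.
Since the step out of $i_a$ is not bad, $i_a\in\cC_{\ell(i_{a+1})}$ and $i_a\notin U^0$.
As $i_a\in\cC\setminus H_{jb}$, we have $\ell(i_a)<jb$. So the middle condition of \eqref{eq:U} fails for $i_a$.
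This forces $i_a\in X$ and $\ell(i_{a+1})>\ell(i_a)$. By induction $\ell(i_q)\geq q-1>\ell_*$, which is impossible.
This proves \eqref{eq:blocked}.

If $Y$ is disjoint from $W\cup U\cup H_{jb}$, then all its elements have level less than $(j+1)b$.
By \eqref{eq:blocked} and the maximality of $Y_{j+1}$,
$$
\wt(Y)\leq\wt(Y\cap Y_{j+1})+\wt(Y\cup Y_{j+1})-\wt(Y_{j+1})\leq C\zeta^2|Y|+\zeta|Y|.
$$
This is (iv). Further, $Y_j$ is disjoint from $H_{jb}$, so $\zeta|Y_j|<\wt(Y_j)\leq C\zeta^2|Y_j|+C|U|$.
Hence $|U|\geq c\zeta|Y_j|$. In particular $U$ and $\cI$ are non-empty.

Choose $\ell$ to maximize $3^\ell\,|\{i\in U:\ell(i)=\ell\}|$. Then (ii) holds and $|U|\leq3^{\ell_*+1}m$, and
\eqref{eq:cost} gives (iii).

It remains to count signatures. By (iii) we have $m\geq d^{49/50}$, and $(s,\cC_\ell)$ takes $e^{o(m)}$ values.
If $|U|=k$, then $\|\cI'\|\leq10\zeta^{-2}k\log n$. So there are $e^{o(k)}$ choices of $\cI'$, and then at most
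$(C\zeta^{-2}\log n)^k$ choices of $T\subset U\subset\cC'$. Together this is at most $\zeta^{-3k}\leq d^{9m/1000}$.
Summing over $k\leq3^{\ell_*+1}m$ proves (v).
\end{proof}

\subsection{Proof of Theorem~\ref{th:norm}}

For each pattern that has a critical scale, fix one such scale and one choice of the objects in Lemma~\ref{l:block}.
Suppose that $h$ patterns have the same signature $(s,D,U,T)$. Let $X^\nu,F^\nu,W^\nu,H^\nu$ be the sets
$X_s,F_s,W_s,H_{jb}$ of the $\nu$--th pattern, and define
\begin{gather*}
\Pi:=D\cup U,\qquad H:=\Big(\bigcup_\nu H^\nu\Big)\setminus\Pi,\qquad F:=\bigcap_\nu F^\nu,\\
Q_1:=\Big(\bigcup_\nu W^\nu\Big)\setminus(\Pi\cup H),\qquad
Q_0:=\Big(\bigcup_\nu X^\nu\Big)\setminus(\Pi\cup H\cup Q_1).
\end{gather*}
Let $\Phi_2$ be the rule that returns this pair on such tuples, and $(\emptyset,\emptyset)$ on all others.
With $Q=Q_0\cup Q_1$ we have $[n]=Q\cup H\cup\Pi\cup F$ and $|Q_1|\leq h\alpha d$. For $Y\subset Q_0$,
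Lemma~\ref{l:block}(iv) gives $\wt(Y,Q_0)\leq\sum_\nu\wt(Y,X^\nu)\leq2h\zeta|Y|$. So $(Q_0,Q_0)$ is $\sqrt\zeta$--thin.

Let $\mathcal E$ be the event that $\mathcal E_0$ holds, $\|A\|\leq C$, and the conclusions of
Proposition~\ref{p:inverse} and of Proposition~\ref{p:thin} for $\Phi_1$ and $\Phi_2$ hold.
Then $\Prob(\mathcal E^c)\leq2n^{-p-3}$. By Lemma~\ref{l:critical}, every realization in
$$
\cB:=\mathcal E\cap\{\|x\|_\infty>t_{s_*}\}
$$
has a signature. Fix a signature $(s,D,U,T)$, put $m:=|T|\geq\sqrt d$ and $r:=\lceil m/3\rceil$, and condition on the
entries outside $T\times D$. Let $\cB'$ be the set of completions that lie in $\cB$ and have this signature.
We shall prove that
\begin{equation}\label{eq:goal}
\Prob(\cB')\leq d^{-m/8},
\end{equation}
where the probability is the conditional one.

For $P\subset[n]$ with $|P|=r$, let $\cB_P$ be the set of invertible completions with
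$$
\|x_P\|\leq\sqrt n\,t_s,\qquad s_r(G_{P,T})\geq n^{-12},\qquad\cL_{i,D}(x,n^{20}t_s)\leq d^{-9/20}\quad(i\in T).
$$
On $\cB_P$, Lemma~\ref{l:select} gives $T'\subset T$ of size $r$ with $s_{\min}(G_{P,T'})\geq n^{-14}$.
By Lemma~\ref{l:count} with $\Lambda=\Id_{P,[n]}$ and a union bound over $T'$,
\begin{equation}\label{eq:BP}
\Prob(\cB_P)\leq2^md^{-9r/20}.
\end{equation}

\medskip\noindent\textbf{Claim.} \emph{Any $h$ matrices $A^1,\dots,A^h\in\cB'$ lie in a common set $\cB_P$.}

\medskip\noindent\emph{Proof of the claim.}
Let $M^\nu,G^\nu,x^\nu$ correspond to $A^\nu$, and form the sets above from the patterns of $x^1,\dots,x^h$.
The difference $M^1-M^\nu$ is supported on $T\times D$, so
\begin{equation}\label{eq:diff}
\|(M^1-M^\nu)y\|\leq C\|y_\Pi\|,\qquad y\in\C^n .
\end{equation}
All $x^\nu$ lie in the space $E_T$ of the matrix $A^1$. By Proposition~\ref{p:thin}(b), $\|M^1_Qy\|\geq c\|y\|$ on a
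subspace $V\subset\C^Q$ of codimension $o(m)$.

Partition $H$ into sets $\tilde H^\nu\subset H^\nu$. By Lemma~\ref{l:block}(i), $\Pi$ is contained in the set $\Pi_{jb}$
of each of the $h$ patterns. So Proposition~\ref{p:inverse}(b) and Lemma~\ref{l:block}(iii) give subspaces
$Z^\nu\subset\C^{\tilde H^\nu}$ of codimension $o(m)$ on which $\|(G^\nu\eta)_\Pi\|\leq n^{-50}\|\eta\|$.
Proposition~\ref{p:inverse}(a) at scale $s+1$ gives $|G^\nu_{k,i}|\leq2n^{-99}$ for $k\in F$ and $i\in H^\nu$. Hence
\begin{equation}\label{eq:eta}
\|(G^\nu\eta)_{\Pi\cup F}\|\leq2n^{-50}\|\eta\|,\qquad\eta\in Z^\nu .
\end{equation}

Let $\ell$ be the level of $T$ for $x^1$. By \eqref{eq:U} and Lemma~\ref{l:tests}(b), $\ell\geq1$.
For the first pattern we have $T\subset H_\ell$, and $\Pi_\ell$ contains all but at most $m/2$ elements of $\Pi$ by
Lemma~\ref{l:block}(i),(ii). So Proposition~\ref{p:inverse}(b) gives a subspace $Z\subset\C^T$ of dimension at least
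$m/2-o(m)$ with
\begin{equation}\label{eq:xi}
\|(G^1\xi)_\Pi\|\leq n^{-50}\|\xi\|,\qquad\xi\in Z .
\end{equation}

We show that the map $\xi\mapsto(G^1\xi)_F$ on $Z$ has at least $r$ singular values larger than $n^{-10}$.
Otherwise its norm is at most $n^{-10}$ on a subspace $Z'\subset Z$ of dimension at least $m/6-o(m)$. Consider
$$
\theta:=\xi+\sum_\nu\eta^\nu,\qquad v:=G^1\xi+\sum_\nu G^\nu\eta^\nu\qquad(\xi\in Z',\ \eta^\nu\in Z^\nu).
$$
The summands of $\theta$ have disjoint supports, all outside $Q$. The vectors $\theta$ form a space of dimension at least
$|H|+m/6-o(m)$. The requirements $v_H=0$ and $v_Q\in V$ impose $|H|+o(m)$ linear conditions, so we can meet them with
$\|\theta\|=1$. By \eqref{eq:diff}--\eqref{eq:xi},
$$
\|v_{Q^c}\|=O(n^{-10}),\qquad\|M^1v-\theta\|=O(n^{-50}).
$$
Since $\theta_Q=0$, we get $\|M^1_Qv_Q\|=O(n^{-10})$, and so $\|v\|=O(n^{-10})$. Then $\|\theta\|=o(1)$,
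a contradiction.

By Lemma~\ref{l:select} there are therefore a set $P\subset F$ of size $r$ and an $r$--dimensional subspace of $Z$ on
which $\|(G^1\xi)_P\|\geq n^{-11}\|\xi\|$. For $\xi$ in this subspace put $\xi':=M^\nu G^1\xi$. This vector is supported
on $T$, and $\|\xi'-\xi\|\leq Cn^{-50}\|\xi\|$ by \eqref{eq:diff} and \eqref{eq:xi}. As $G^\nu\xi'=G^1\xi$, we obtain
$s_r(G^\nu_{P,T})\geq n^{-12}$ for every $\nu$. The first condition in the definition of $\cB_P$ holds for $A^\nu$
because $P\subset F^\nu$. The third follows from Lemma~\ref{l:rogozin}, because $S_i(X^\nu\cap D)\geq\zeta^2$ for
$i\in T$. The claim is proved.

\medskip

Apply the claim to $h$ independent completions. With \eqref{eq:BP} it gives
$$
\Prob(\cB')^h\leq\sum_P\Prob(\cB_P)^h\leq n^r\big(2^md^{-9r/20}\big)^h .
$$
Since $n^{1/h}\leq d^{1/20}$, we get $\Prob(\cB')\leq2^md^{-2m/15}$, which proves \eqref{eq:goal}.

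Remove the conditioning and sum over signatures. By Lemma~\ref{l:block}(v),
$$
\Prob(\cB)\leq\sum_{m\geq\sqrt d}d^{m/50-m/8}=n^{-\omega(1)}.
$$
Thus $\|Ge_1\|_\infty\leq t_{s_*}$ with probability at least $1-3n^{-p-3}$. After relabeling the indices, the same holds
for every column of $G$. So with probability at least $1-n^{-p}$ we have $\|G\|\leq n\,t_{s_*}\leq n^{Cn/d}$. \qed

\section{An application to the circular law}\label{s:circ}

Theorem~\ref{th:main} extends the criterion in \cite[Section~4]{Tik} to discrete entries, and removes the factor
$n^\varepsilon$ from the rate of convergence it requires. Let $\Gamma_n$ be the complex Ginibre matrix with entries of
variance $1/n$. For an $n\times n$ matrix $A_n$, let $\Delta_n(z)$ be the Kolmogorov distance between the empirical
singular value distributions of $A_n-z\,\Id$ and $\Gamma_n-z\,\Id$.

\begin{cor}
Let the entries of $A_n$ be as in Theorem~\ref{th:main}, with $K$ fixed, $\sigma_n=O(1)$ and
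$\sigma_n^*\leq n^{-\kappa}$. Put $\lambda_n:=(1+n(\sigma_n^*)^2)\log n$. If $\lambda_n\Delta_n(z)\to0$ in probability
for almost every $z\in\C$, then $\mu_n$ converges weakly in probability to the uniform measure on the unit disc.
\end{cor}
\begin{proof}
Fix $z\neq0$. With probability $1-o(1)$, the singular values of $A_n-z\,\Id$ and $\Gamma_n-z\,\Id$ all lie in
$[e^{-C\lambda_n},n]$, where $C$ may depend on $z$. The lower bound is Theorem~\ref{th:main}, applied to both matrices.
The upper bound is Markov's inequality for the Hilbert--Schmidt norm. Integration by parts gives
$$
\frac1n\Big|\log|\det(A_n-z\,\Id)|-\log|\det(\Gamma_n-z\,\Id)|\Big|\leq(C+1)\lambda_n\Delta_n(z).
$$
So the left hand side tends to zero in probability for almost every $z$. Also $\|A_n\|_{HS}^2/n$ and
$\|\Gamma_n\|_{HS}^2/n$ are bounded in probability. The replacement principle \cite[Theorem~2.1]{TV10} says that under
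these two conditions the difference of the empirical spectral distributions tends to zero in probability.
The circular law for $\Gamma_n$ completes the proof.
\end{proof}

\end{document}
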